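\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nM}{\nabla^{M}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Transport maps onto convex hypersurfaces]{On Lipschitz transport maps\\ from the sphere onto convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Milman conjectured that a Riemannian $n$-sphere with Ricci curvature at least $n-1$ is the image of the unit sphere under a contraction preserving normalized volume. We settle this question for hypersurfaces of $\R^{n+1}$: it has a positive answer up to a universal constant, independent of the dimension, and for $n\geq 3$ the constant cannot be $1$. We also prove a sharp analogue of Caffarelli's contraction theorem for surface measures. If the principal radii of curvature of a convex hypersurface lie in $[a,b]$, then there is a transport map from the unit sphere onto it which multiplies all distances by factors between $a$ and $b$.
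\end{abstract}

\maketitle

\section{Introduction}

Given a closed Riemannian manifold $M$ of dimension $n\geq 2$, let $d_M$ be its distance and $\mu_M$ its volume measure, normalized to have mass one. For the unit sphere $\Sp^n$ we write $d$ and $\sigma$. A map $T:\Sp^n\to M$ is a \emph{transport map} if $T_\#\sigma=\mu_M$, that is,
\[\sigma(T^{-1}(A))=\mu_M(A)\qquad\text{for all Borel sets $A\subset M$.}\]
An $L$-Lipschitz transport map carries the isoperimetric, concentration and Sobolev inequalities of the sphere over to $M$. By the min-max principle, it also compares all the eigenvalues of the two Laplacians (see \cite{Milman}):
\begin{equation}\label{spectral}
\lambda_k(M)\geq L^{-2}\lambda_k(\Sp^n),\qquad \forall\, k\geq 0.
\end{equation}
The model result on the existence of Lipschitz transport maps is due to Caffarelli \cite{Caffarelli}: the Brenier map from a Gaussian measure to a more log-concave one is a contraction. Kim and Milman \cite{KimMilman} gave a second construction, by reversing a heat flow. Motivated by these results, Milman \cite[Conjecture~4]{Milman} conjectured that a $1$-Lipschitz transport map $\Sp^n\to M$ exists whenever $M$ is diffeomorphic to $\Sp^n$ and
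\begin{equation}\label{ric}
\Ric_M\geq (n-1)\,g_M .
\end{equation}

Serres \cite{Serres} and Ge and Serres \cite{GeSerres} proved the conjecture for small perturbations of a round sphere of radius less than $1$. It was then disproved, through \eqref{spectral}, by Aryan \cite{Aryan} for $n\geq4$ and by Lin, Wang and Xu \cite{LWX} for $n=3$. These examples exclude contractions, but not maps with a larger Lipschitz constant (for weighted manifolds, obstructions to every constant appear in \cite{DM}). The work closest to ours is that of Aryan, Han and Zhu \cite{AHZ}. They observed that, on convex hypersurfaces, the inverse mean curvature flow increases the metric and preserves normalized volume. Since this flow takes a strictly convex hypersurface of $\Sp^{n+1}$ to an equator, the conjecture holds for such hypersurfaces. Using a Weyl embedding theorem, they deduced it in full for $n=2$.

We consider here hypersurfaces of $\R^{n+1}$. For $n\geq 3$ there is no Weyl theorem that moves them into the sphere. Moreover, the Euclidean flow becomes round only after rescaling, and the rescaled metric is not increasing. One has therefore to find the rate at which the flow stretches each tangent vector. Throughout the paper, a \emph{convex hypersurface} is the smooth boundary of a convex body, with positive principal curvatures $\kappa_i$, and we call $r_i=1/\kappa_i$ its principal radii.

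\smallskip

Our first result gives sharp bounds in terms of the radii.

\begin{thm}\label{sharp}
Let $M\subset\R^{n+1}$ be a convex hypersurface whose principal radii lie in $[a,b]$, with $0<a\leq b$. Then there is a homeomorphism $T:\Sp^n\to M$ such that $T_\#\sigma=\mu_M$ and
\begin{equation}\label{bilip}
a\,d(x,y)\leq d_M(T(x),T(y))\leq b\,d(x,y),\qquad\forall\,x,y\in\Sp^n .
\end{equation}
\end{thm}

The inverse of the Gauss map satisfies \eqref{bilip}, but its Jacobian is constant only if $M$ is round. Theorem \ref{sharp} says that the Jacobian can be made constant at no cost in either bound. In particular, Milman's conjecture holds in every dimension when $\kappa_i\geq1$.

Condition \eqref{ric} is much weaker. It gives no upper bound on the radii, and it allows $M$ to be arbitrarily thin. Combining Theorem \ref{sharp} with a regularizing estimate for the flow, we nevertheless obtain a dimension-free bound.

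\begin{thm}\label{main}
There is a universal constant $C$ with the following property. For every $n\geq 2$ and every smooth, closed, connected hypersurface $M\subset\R^{n+1}$ satisfying \eqref{ric}, there is a bi-Lipschitz homeomorphism $T:\Sp^n\to M$ such that $T_\#\sigma=\mu_M$ and
\[d_M(T(x),T(y))\leq C\,d(x,y),\qquad\forall\,x,y\in\Sp^n .\]
\end{thm}

The constant we get is explicit but very large. For $n=2$ one can take $C=1$ by \cite{AHZ}, and this is the only such dimension.

\begin{thm}\label{counter}
For every $n\geq3$ there is a convex hypersurface $M\subset\R^{n+1}$ which satisfies \eqref{ric} and admits no $1$-Lipschitz transport map from $\Sp^n$.
\end{thm}

Section \ref{sec-sharp} contains the proof of Theorem \ref{sharp} and some variants. Its main ingredient is a maximum principle that confines the centres of curvature to half-spaces, a second-order version of the reflection principle of Chow and Gulliver \cite{ChowGulliver}. (A gradient bound followed by a Hessian bound for a concave one-homogeneous operator is also the scheme used in \cite{CFS} for the Monge--Amp\`ere equation.) Theorems \ref{main} and \ref{counter} are proved in Section \ref{sec-ricci}. There the pointwise maximum principle is replaced by integral estimates, in which a Brenier map compensates for the thinness of $M$.

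\section{Two-sided bounds on $T$}\label{sec-sharp}

\subsection{The flow}
Let $M=\partial K$ be a convex hypersurface, and let $h_0:\Sp^n\to\R$ be the support function of $K$. We denote by $\nu$ the variable in $\Sp^n$ and by $\nabla$ the covariant derivative of the sphere. To a support function $h$ we associate
\[X:=\nabla h+h\nu,\qquad r:=\nabla^2h+h\,\id .\]
Thus $X(\nu)$ is the point with outer normal $\nu$, the differential of $X$ is $r$, and the eigenvalues of $r$ are the principal radii. The tensor $r_{ijk}:=\nabla_kr_{ij}$ is totally symmetric. With $H=\sum_i\kappa_i$, the inverse mean curvature flow reads
\begin{equation}\label{flow}
\partial_th=\psi:=F(r),\qquad F(r):=\frac1{\tr r^{-1}}=\frac1H,\qquad h(\cdot,0)=h_0 .
\end{equation}
By a theorem of Urbas \cite{Urbas} (see also \cite{Gerhardt}), \eqref{flow} has a smooth solution for all $t\geq0$, with $r>0$, and $e^{-t/n}h(\cdot,t)$ converges smoothly to a positive constant as $t\to\infty$.

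Let $M_t=\partial K_t$ be the corresponding hypersurfaces, and let $\Phi_t:M\to M_t$ be the diffeomorphisms defined by $\partial_t\Phi_t=\psi\nu$, $\Phi_0(x)=x$. For a nonzero vector $\xi$ tangent to $M$, the first variation formula gives
\begin{equation}\label{stretch}
\frac{\psi}{r_{\max}}\leq\frac{\mathrm d}{\mathrm dt}\log|D\Phi_t\,\xi|\leq\frac{\psi}{r_{\min}},
\end{equation}
while the area element grows at the constant rate $\psi H=1$. Hence, as in \cite{AHZ},
\begin{equation}\label{backward}
\Phi_t^{-1}:M_t\to M\quad\text{is $1$-Lipschitz and sends $\mu_{M_t}$ to $\mu_M$.}
\end{equation}
The area radius $R(t):=(|M_t|/|\Sp^n|)^{1/n}$ equals $R(0)e^{t/n}$, and $h/R(t)\to1$ smoothly.

In an orthonormal frame that diagonalizes $r$, the derivatives of $F$ are
\begin{equation}\label{derF}
\begin{gathered}
F^{jk}=\psi^2\kappa_j^2\,\delta_{jk},\\
F''(B,B)=2\psi^3\Big(\sum_j\kappa_j^2B_{jj}\Big)^2-2\psi^2\sum_{j,k}\kappa_k^2\kappa_jB_{jk}^2 .
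\end{gathered}
\end{equation}
Set $\Box:=\partial_t-F^{jk}\nabla_j\nabla_k$ and $\tau:=\sum_jF^{jj}$. We have $F^{jk}r_{jk}=\psi$, $\partial_tr=\nabla^2\psi+\psi\,\id$, $\partial_tX=\nabla\psi+\psi\nu$ and $F^{jk}\nabla_j\nabla_kX=\nabla\psi-\psi\nu$. Therefore
\begin{equation}\label{evol}
\Box\psi=\tau\psi,\qquad\Box\nu=\tau\nu,\qquad\Box X=2\psi\nu .
\end{equation}
Differentiating \eqref{flow} twice and using the commutation formula $\nabla_1\nabla_1r_{jj}=\nabla_j\nabla_jr_{11}+r_j-r_1$, we also get
\begin{equation}\label{evolr}
(\Box r)_{11}=2\psi-\tau r_1+F''(\nabla_1r,\nabla_1r).
\end{equation}

It will not be enough to know that the last term is nonpositive. Following Andrews \cite{Andrews}, we keep it, together with the terms produced by the variation of the eigenvectors. Multiple eigenvalues are handled as in \cite[Lemma~5]{BCD}.

\begin{lem}\label{radii}
Let $\bar t>0$, and let $\phi$ be a smooth function that touches $r_{\max}$ from above (respectively, $r_{\min}$ from below) at $(\bar\nu,\bar t)$, among nearby points with $t\leq\bar t$. Diagonalize $r$ at this point with $r_1=\phi$, and set
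\[\cJ:=\{j:\ r_j\neq r_1\},\qquad Q:=2\psi-\tau r_1-2\sum_{j\in\cJ}\frac{F^{jj}\phi_j^2}{r_1-r_j},\]
where $\phi_j=\nabla_j\phi$. Then, at $(\bar\nu,\bar t)$, we have $\phi_j=0$ for $j\notin\cJ\cup\{1\}$, and
\begin{align}
\Box\phi&\leq Q-2r_1F^{11}\Big(\frac{\phi_1}{r_1}-\frac{\psi_1}{\psi}\Big)^2&&\text{in the case of $r_{\max}$,}\label{rmax}\\
\Box\phi&\geq Q-\frac{2F^{11}\phi_1^2}{r_1}&&\text{in the case of $r_{\min}$.}\label{rmin}
\end{align}
\end{lem}

\begin{proof}
Consider first $r_{\max}$. The tensor $P:=\phi\,\id-r$ is nonnegative, so at $(\bar\nu,\bar t)$ we have $\partial_tP_{11}\leq0$, and each $\nabla_kP$ vanishes as a bilinear form on $\ker P$. Thus $r_{11k}=\phi_k$, and $r_{1jk}=0$ for $j\notin\cJ\cup\{1\}$. For such $j$, this gives $\phi_j=r_{1j1}=0$. Next, evaluate $P$ on $e_1+s\xi$ at distance $s$ along the geodesic in the direction $e_k$, in a parallel frame. The second derivative at $s=0$ is nonnegative:
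\[\nabla_k\nabla_kP_{11}+4\nabla_kP(e_1,\xi)+2P(\xi,\xi)\geq0 .\]
Minimizing in $\xi$, we find $\nabla_k\nabla_kP_{11}\geq2\sum_{j\in\cJ}r_{1jk}^2/(r_1-r_j)$. Hence, by \eqref{evolr},
\[\Box\phi\leq2\psi-\tau r_1+F''(\nabla_1r,\nabla_1r)-2\sum_k\sum_{j\in\cJ}\frac{F^{kk}r_{1jk}^2}{r_1-r_j}.\]
For $r_{\min}$, the same argument applied to $-P$ gives the reverse inequality. We now insert \eqref{derF} and use that, for $j\in\cJ$,
\[\kappa_1^2\kappa_j+\kappa_1\kappa_j^2+\frac{\kappa_1^2}{r_1-r_j}=\frac{\kappa_j^2}{r_1-r_j},\qquad\kappa_j+\frac1{r_1-r_j}=\frac{\kappa_j^2}{\kappa_j-\kappa_1}.\]
The right-hand side becomes $Q+2\psi^2\Gamma$, where, with $y_j:=\kappa_jr_{1jj}$,
\[\Gamma:=\psi\Big(\sum_j\kappa_jy_j\Big)^2-\kappa_1y_1^2-\sum_{j,k\in\cJ}\frac{\kappa_j^2\kappa_k^2\,r_{1jk}^2}{\kappa_j-\kappa_1}.\]
Note that $y_1=\phi_1/r_1$ and $\psi\sum_j\kappa_jy_j=\psi_1/\psi$. In the case of $r_{\min}$ the denominators are negative, so $\Gamma\geq-\kappa_1y_1^2$, which is \eqref{rmin}. In the case of $r_{\max}$ we have $0<\kappa_j-\kappa_1<\kappa_j$. Keeping only the terms with $j=k$,
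\[\Gamma\leq\psi\Big(\sum_j\kappa_jy_j\Big)^2-\sum_j\kappa_jy_j^2=-\sum_j\kappa_j\Big(y_j-\frac{\psi_1}\psi\Big)^2,\]
and the term $j=1$ gives \eqref{rmax}.
\end{proof}

\subsection{Confining the centres of curvature}
The centres of curvature of $M_t$ are the points $X-r_i\nu$. Fix $\theta\in\Sp^n$ and $c\in\R$, and write $\nu^*:=\nu-2(\nu\cdot\theta)\theta$. Part (i) of the next statement is the reflection principle of \cite{ChowGulliver}, whose short proof we include.

\begin{prop}\label{centres}
Assume that, at $t=0$,
\begin{equation}\label{reflection}
h(\nu,t)-h(\nu^*,t)\leq2c\,\nu\cdot\theta\qquad\text{whenever }\nu\cdot\theta\geq0 .
\end{equation}
\begin{itemize}
\item[(i)] Inequality \eqref{reflection} holds for all $t\geq0$.
\item[(ii)] Let $\Sigma$ be either of the closed hemispheres bounded by $\theta^\perp$. If
\[(X-r_i\nu)\cdot\theta\leq c\qquad\text{on $\Sigma$, for $i=1,\dots,n$,}\]
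holds at $t=0$, then it holds for all $t\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
The function $h(\nu^*,t)+2c\,\nu\cdot\theta$ solves the same equation as $h$, and agrees with $h$ on $\theta^\perp$. Their difference solves a linear parabolic equation with smooth coefficients, so (i) follows from the maximum principle on $\{\nu\cdot\theta\geq0\}$. Differentiating \eqref{reflection} on the equator in the direction $\theta$, we deduce
\begin{equation}\label{equator}
X(\nu,t)\cdot\theta\leq c\qquad\text{for $\nu\in\partial\Sigma$, $t\geq0$.}
\end{equation}

To prove (ii), fix $c'>c$ and $t_0>0$. In the interior of $\Sigma$, set
\[\ell:=\nu\cdot\theta,\qquad\rho:=\frac{X\cdot\theta-c'}{\ell},\qquad\gamma_j:=\frac{\nabla_j\ell}{\ell}.\]
In a diagonal frame, $\nabla_j(X\cdot\theta)=r_j\nabla_j\ell$. Together with \eqref{evol}, this gives
\begin{equation}\label{evolrho}
\rho_j=(r_j-\rho)\gamma_j,\qquad\Box\rho=2\psi-\tau\rho+2\sum_jF^{jj}(r_j-\rho)\gamma_j^2 .
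\end{equation}
If $\Sigma=\{\ell\leq0\}$, let $r_1:=r_{\max}$ and $\iota:=1$. Otherwise, let $r_1:=r_{\min}$ and $\iota:=-1$. With $\delta:=\iota(r_1-\rho)$, we have in both cases
\[|\ell|\,\delta=\max_i\,(X-r_i\nu)\cdot\theta-c' .\]
The right-hand side is continuous on $\Sigma\times[0,t_0]$. It is negative at $t=0$ by assumption, and on $\partial\Sigma$ by \eqref{equator}. So $\{\delta\geq0\}$ is a compact subset of $\operatorname{int}\Sigma\times(0,t_0]$, and we can choose a constant $A$ such that
\[A>2\Big(1+\frac\delta{r_1}\Big)\sum_jF^{jj}\gamma_j^2\qquad\text{on this set.}\]

Suppose that $e^{-At}\delta$ has a positive maximum $\eps$. At a maximum point, Lemma \ref{radii} applies to $\phi:=\rho+\iota\eps e^{At}$. Setting $d_j:=|r_1-r_j|$, we have there $r_j-\rho=\iota(\delta-d_j)$, hence $\phi_j^2=(d_j-\delta)^2\gamma_j^2$. Subtracting \eqref{evolrho} from \eqref{rmax} or \eqref{rmin}, and discarding nonpositive terms, we obtain
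\[A\delta=\iota\,\Box(\phi-\rho)\leq2\sum_{j\in\cJ}F^{jj}\gamma_j^2\Big[(d_j-\delta)-\frac{(d_j-\delta)^2}{d_j}\Big]+\frac{2F^{11}\gamma_1^2\delta^2}{r_1}.\]
The bracket equals $\delta-\delta^2/d_j\leq\delta$, which contradicts the choice of $A$. Thus $\delta\leq0$, and we conclude by letting $c'\to c$ and $t_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Since $r\geq a\,\id$ at $t=0$, the function $h_0-a$ is the support function $h_Z$ of a compact convex set $Z$, which contains all the points $X(\nu,0)-a\nu$. By subadditivity, if $\nu\cdot\theta\geq0$,
\[h_0(\nu)-h_0(\nu^*)\leq h_Z(\nu-\nu^*)=2h_Z(\theta)\,\nu\cdot\theta .\]
On the same hemisphere, $(X-r_i\nu)\cdot\theta\leq(X-a\nu)\cdot\theta\leq h_Z(\theta)$ at $t=0$. Proposition \ref{centres} with $c=h_Z(\theta)$ therefore yields
\begin{equation}\label{lower}
r_{\min}\;\nu\cdot\theta\geq X\cdot\theta-h_Z(\theta)\qquad\text{whenever $\nu\cdot\theta\geq0$ and $t\geq0$.}
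\end{equation}
For later use, we note that this argument also works for $a=0$ and $Z=K$.

Similarly, since $r\leq b\,\id$ at $t=0$, there is a compact convex set $Z'$ with $h_{Z'}(-\nu)=b-h_0(\nu)$, and it contains all the points $X(\nu,0)-b\nu$. If $\nu\cdot\theta\geq0$,
\[h_0(\nu)-h_0(\nu^*)=h_{Z'}(-\nu^*)-h_{Z'}(-\nu)\leq2h_{Z'}(\theta)\,\nu\cdot\theta .\]
On the opposite hemisphere, $(X-r_i\nu)\cdot\theta\leq(X-b\nu)\cdot\theta\leq h_{Z'}(\theta)$ at $t=0$. We apply Proposition \ref{centres} with $c=h_{Z'}(\theta)$ and evaluate at $\nu=-\theta$. Since $\theta$ is arbitrary, we get
\begin{equation}\label{upper}
r_{\max}(\nu,t)\leq b+h(\nu,t)-h_0(\nu),\qquad\forall\,\nu\in\Sp^n,\ t\geq0 .
\end{equation}

We now follow a trajectory $x(t):=\Phi_t(x)$. Let $\nu$ be the normal at $x(t)$ and $s(t)$ the length travelled, so that $s'=\psi$. Since
\[h(\nu,t)-h_0(\nu)\leq(x(t)-x)\cdot\nu\leq s(t),\]
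inequality \eqref{upper} gives $\psi/r_{\max}\geq s'/(b+s)$. For the other bound, let $z$ be the point of $Z$ nearest to $x(t)$, and set $\varrho(t):=|x(t)-z|$ and $\theta:=(x(t)-z)/\varrho$. Then $\varrho(t)\geq\varrho(0)=a$ and $h_Z(\theta)=z\cdot\theta$. Also $\nu\cdot\theta\geq0$, because $z\in K_t$. By \eqref{lower},
\[\varrho'=\psi\,\nu\cdot\theta\geq\frac{\psi\varrho}{r_{\min}}.\]
Integrating \eqref{stretch}, we arrive at
\begin{equation}\label{integrated}
\frac{b+|\Phi_t(x)-x|}{b}\leq\frac{|D\Phi_t(x)\,\xi|}{|\xi|}\leq\frac{\dist(\Phi_t(x),Z)}{a}.
\end{equation}

Consider the diffeomorphisms $T_t:=\Phi_t^{-1}\circ X(\cdot,t):\Sp^n\to M$. As $t\to\infty$, the numerators of the two outer terms in \eqref{integrated} and all the eigenvalues of $r$ are $(1+o(1))R(t)$, uniformly. Thus the singular values of $DT_t$ lie in $[a-o(1),b+o(1)]$. By the Arzel\`a--Ascoli theorem, a sequence $T_{t_k}$ with $t_k\to\infty$ converges uniformly to a map $T$ satisfying \eqref{bilip}. By \eqref{backward}, $T_t$ sends $R(t)^{-n}(\det r)\,\sigma$ to $\mu_M$. This density tends to $1$ uniformly, so $T_\#\sigma=\mu_M$. In particular $T$ is onto, and the proof is complete.\qed

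\subsection{Variants}
Composing two maps given by Theorem \ref{sharp}, one obtains a statement of the same form as Caffarelli's: if $M$ and $M'$ are convex hypersurfaces of $\R^{n+1}$ with $\kappa_i\leq\Lambda$ on $M$ and $\kappa_i\geq\lambda>0$ on $M'$, then some $\Lambda/\lambda$-Lipschitz homeomorphism sends $\mu_M$ to $\mu_{M'}$. Round spheres show that the constant is optimal. One can also remove the smoothness assumption, and treat solid bodies.

\begin{thm}
Let $K\subset\R^{n+1}$ be an intersection of closed unit balls, with nonempty interior. Then the normalized surface measure of $\partial K$ is the image of $\sigma$ under a $1$-Lipschitz map. Moreover, the normalized Lebesgue measure on $K$ is the image of the uniform measure on $\Sp^{n+2}$ under a $1$-Lipschitz map.
\end{thm}

\begin{proof}
A nonempty intersection of unit balls is a Minkowski summand of the unit ball \cite{Maehara}. Hence both $h_K$ and $1-h_K$ are support functions, and this remains true if $h_K$ is replaced by a smooth average $h^\eps$ over rotations $\eps$-close to the identity. The hypersurface with support function $(1-\eps)h^\eps+\eps$ has radii in $[\eps,1]$. We apply Theorem \ref{sharp} and let $\eps\to0$, using the Arzel\`a--Ascoli theorem and the weak continuity of surface measures of convex bodies. The limit map does not increase the length of curves, so it is also $1$-Lipschitz for the intrinsic distance of $\partial K$.

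For the second assertion we may assume, by approximation, that there are finitely many balls, with distinct centres $z_i$. Let $\widehat K\subset\R^{n+1}\times\R^2$ be the intersection of the unit balls centred at $(z_i,0)$. Above the set of $x\in K$ whose farthest centre is $z_i$, the boundary $\partial\widehat K$ coincides with the sphere $|x-z_i|^2+|y|^2=1$. By Archimedes' theorem, the area of this sphere projects to $2\pi$ times Lebesgue measure. It remains to apply the first assertion to $\widehat K$ and to project.
\end{proof}

\section{Bounding the Lipschitz constant by the Ricci curvature}\label{sec-ricci}

\subsection{A differential inequality}
Let $M$ be as in Theorem \ref{main}. By the Gauss equation, \eqref{ric} means that $\kappa_i(H-\kappa_i)\geq n-1$ for all $i$. So the $\kappa_i$ are nonzero and have the sign of $H$, and $M$ is a convex hypersurface by Hadamard's theorem. By Myers' theorem its diameter is at most $\pi$. We place the origin in $K$, so that $0\leq h_0\leq\pi$ and $R(0)\leq\pi$.

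In view of \eqref{backward} and Theorem \ref{sharp}, it suffices to find one time at which $r_{\max}\leq C$. We shall estimate
\[U:=n\psi\,r_{\max},\qquad v:=\max\{\log U,0\}.\]
Since $\kappa_{\min}H\geq n-1$ on $M$, we have $v\leq\log2$ at $t=0$. Since $n\psi$ is the harmonic mean of the radii,
\begin{equation}\label{means}
r_{\min}\leq n\psi\leq\sqrt U\leq r_{\max},\qquad\text{and in particular}\quad n\psi\leq e^{v/2}.
\end{equation}

A lower bound on $\psi$ comes from the previous section, with $a=0$ and $Z=K$. Indeed, \eqref{reflection} holds for every $\theta$ with $c=h_0(\theta)\leq\pi$, so the oscillation of $h(\cdot,t)$ is at most $2\pi$. Also $\max h(\cdot,t)\geq R(t)$, by monotonicity of the area of convex bodies. Taking $\theta=\nu$ in \eqref{lower}, we get $r_{\min}\geq h-h_0\geq R(t)-3\pi$. Hence
\begin{equation}\label{speed}
n\psi\geq1\qquad\text{whenever }R(t)\geq11 .
\end{equation}

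From now on we identify $M_t$ with $M$ through $\Phi_t$, so that $\mu:=\mu_{M_t}$ does not depend on $t$. We write $D_t$ for the time derivative in these coordinates, and $\nM$, $\dv^M$, $\Delta^M$ for the operators of the metric of $M_t$. On functions,
\begin{equation}\label{sameop}
\Box=D_t-\psi^2\Delta^M .
\end{equation}
Indeed, by \eqref{derF} the two sides differ by a vector field tangent to $M_t$. Both send the position vector to $2\psi\nu$, so this field is zero.

\begin{lem}\label{subsolution}
The function $v$ is locally Lipschitz and, for a.e.\ $t>0$ and every Lipschitz function $\zeta\geq0$ on $M$,
\begin{equation}\label{weak}
\int\zeta\,D_tv\dd\mu\leq\int\big(-\psi^2\,\nM\zeta\cdot\nM v+\zeta S\big)\dd\mu,
\end{equation}
where $S:=2\min\{1/n,\ \psi e^{-v/2}\}$.
\end{lem}

\begin{proof}
Locally, $v$ is the maximum of a compact family of smooth functions of space and time. It is thus locally semiconvex and, by Alexandrov's theorem, it has a second-order Taylor expansion almost everywhere. We claim that, at such points,
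\begin{equation}\label{pointwise}
D_tv\leq\psi^2\Delta^Mv+2\psi\,\nM\psi\cdot\nM v+S .
\end{equation}
This is clear where $v=0$, since $v$ has a minimum there. Where $v>0$, we apply Lemma \ref{radii} to the Taylor polynomial of $r_{\max}$ plus $\eps$ times a squared distance, and let $\eps\to0$. Set $\alpha_j:=\nabla_j\log\psi$ and $\beta_j:=\nabla_j\log r_{\max}$. Using \eqref{evol}, \eqref{rmax} and $r_1-r_j\leq r_1$, we find
\[\Box v\leq\frac{2\psi}{r_{\max}}+\sum_{j>1}F^{jj}(\alpha_j^2-\beta_j^2)+F^{11}\big(\alpha_1^2+\beta_1^2-2(\alpha_1-\beta_1)^2\big).\]
For real $\alpha,\beta$, both $\alpha^2-\beta^2$ and $\alpha^2+\beta^2-2(\alpha-\beta)^2$ are at most $2\alpha(\alpha+\beta)$. Moreover,
\[2\sum_jF^{jj}\alpha_j(\alpha_j+\beta_j)=2\psi\,\nM\psi\cdot\nM v,\]
and $2\psi/r_{\max}\leq S$ by \eqref{means}. With \eqref{sameop}, this proves \eqref{pointwise}. Finally, the singular part of the distributional Laplacian of a semiconvex function is nonnegative, so \eqref{pointwise} implies \eqref{weak}.
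\end{proof}

\begin{rem}
The bound $S\leq2/n$ alone gives $U\leq2R(t)^2/R(0)^2$, and thus a Lipschitz constant of order $R(0)^{-2}$. This blows up when $M$ is thin. The next step removes the dependence on $R(0)$.
\end{rem}

\subsection{Using a Brenier map}
We need a small vector field on $K_t$ with large divergence and controlled derivative. As in the transport proof of the isoperimetric inequality (see, e.g., \cite{FMP}), the Brenier map onto a ball has the first two properties. A Moreau regularization provides the third.

\begin{lem}\label{field}
Let $\Omega\subset\R^{n+1}$ be a convex body with $|\Omega|\leq|B_R|$, and let $0<\Lambda\leq6n$. There is a Lipschitz vector field $V$ on $\R^{n+1}$ such that $|V|\leq6R$ on $\Omega$ and, almost everywhere,
\[0\leq DV\leq\Lambda\,\id,\qquad\dv V\geq\Lambda/2 .\]
\end{lem}

\begin{proof}
By the theorems of Brenier \cite{Brenier} and Caffarelli \cite{Caffarelli92}, there is a $6R$-Lipschitz convex function $\varphi$ on $\Omega$, smooth in the interior, with
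\[\det D^2\varphi=|B_{6R}|/|\Omega|\geq6^{n+1}.\]
Let $V$ be the gradient of the convex $C^{1,1}$ function
\[x\mapsto\min_{y\in\Omega}\Big\{\varphi(y)+\frac\Lambda2|x-y|^2\Big\},\]
and let $P(x)$ be the minimizer. Then $0\leq DV\leq\Lambda\,\id$, and $V(x)=\Lambda(x-P(x))$ is a subgradient of $\varphi$ at $P(x)$, relative to $\Omega$. For $x\in\Omega$ this gives
\[|V(x)|\,|x-P(x)|\leq\varphi(x)-\varphi(P(x))\leq6R\,|x-P(x)|,\]
so $|V(x)|\leq6R$.

Let $x$ be a point of differentiability of $V$. If $DV(x)$ has an eigenvalue at least $\Lambda/2$, we are done. Otherwise $DP(x)>\frac12\id$. In this case $P(x)$ is interior to $\Omega$: if $\xi$ were an outer normal at $P(x)$, then $\xi\cdot P$ would have a maximum at $x$, forcing $DP(x)\xi=0$. Hence $V=\nabla\varphi\circ P$ near $x$, and $\det DV(x)\geq3^{n+1}$. By the arithmetic-geometric mean inequality, $\dv V(x)\geq3(n+1)\geq\Lambda/2$.
\end{proof}

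We fix the exponents
\[q:=\frac n{64},\qquad p:=q+\frac12,\qquad\text{and set}\quad J(t):=\int e^{pv}\dd\mu .\]

\begin{prop}\label{thin}
Assume that $0\leq t'<t''\leq t'+n$ and that $\eta:=6R(t'')\leq\frac12$. Then
\[\log J(t'')\leq\log J(t')+8n\eta .\]
\end{prop}

\begin{proof}
By the isoperimetric inequality, $|K_{t''}|\leq|B_{R(t'')}|$. Let $V$ be given by Lemma \ref{field} for $\Omega=K_{t''}$ and $\Lambda=16p\leq6n$. For $t\in[t',t'']$, define on $M_t$
\[y:=V\cdot\nu,\qquad V^\top:=V-y\nu .\]
The map $(x,t)\mapsto\Phi_t(x)$ is a local diffeomorphism, so the chain rule applies to these Lipschitz functions almost everywhere. Since $\psi\kappa_i\leq1$,
\begin{equation}\label{boundy}
|y|\leq\eta,\qquad\psi|\nM y|\leq\eta+16p\psi .
\end{equation}
From $D_t\nu=-\nM\psi$ we get $D_ty=\psi\,DV\nu\cdot\nu-V\cdot\nM\psi$. On the other hand, $\dv^MV^\top=\dv V-DV\nu\cdot\nu-Hy$. Using $\psi H=1$, we deduce
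\begin{equation}\label{evoly}
D_ty=\psi\dv V-y-\dv^M(\psi V^\top).
\end{equation}

Consider the perturbed integral
\[I(t):=\int E(v,y)\dd\mu,\qquad E(v,y):=e^{pv}-y\,e^{qv}.\]
As $v\geq0$ and $0<q<p$, we have $(1-\eta)J\leq I\leq(1+\eta)J$ and
\[0\leq E_v\leq2p\,e^{pv},\qquad E_{vv}\geq\tfrac12p^2e^{pv},\qquad E_{vy}=-q\,e^{qv}.\]
Set $G:=\psi|\nM v|$. We take $\zeta=E_v$ in \eqref{weak}, and use \eqref{boundy} and $S\leq2\psi e^{-v/2}$:
\[\int E_vD_tv\dd\mu\leq\int\Big[-\frac{p^2}2G^2e^{pv}+q(\eta+16p\psi)Ge^{qv}+4p\psi e^{qv}\Big]\dd\mu .\]
By \eqref{evoly}, an integration by parts and $\dv V\geq8p$,
\[-\int e^{qv}D_ty\dd\mu\leq\int\big[-8p\psi+\eta+q\eta G\big]e^{qv}\dd\mu .\]
The sum of the two left-hand sides is $I'$. Young's inequality gives
\begin{align*}
2q\eta\,Ge^{qv}&\leq\frac{p^2}4G^2e^{pv}+4\eta^2e^{pv},\\
16pq\,\psi Ge^{qv}&\leq\frac{p^2}4G^2e^{pv}+256q^2\psi^2e^{(q-\frac12)v}\leq\frac{p^2}4G^2e^{pv}+4q\psi e^{qv},
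\end{align*}
where the last step uses $n\psi\leq e^{v/2}$ and $256q=4n$. The terms in $G^2$ now cancel, and the coefficient of $\psi e^{qv}$ is $4p+4q-8p<0$. Thus, for a.e.\ $t$,
\[I'\leq(\eta+4\eta^2)J\leq6\eta I .\]
Integrating, $\log J(t'')-\log J(t')\leq6n\eta+\log\frac{1+\eta}{1-\eta}\leq6n\eta+3\eta\leq8n\eta$.
\end{proof}

\subsection{From integral to pointwise bounds}
Since $p$ is proportional to $n$, a bound in $L^p$ can be upgraded to a pointwise one with a loss independent of the dimension. We use the Michael--Simon inequality with the constant of Brendle \cite[Theorem~1]{Brendle}: for a closed hypersurface $\Sigma\subset\R^{n+1}\subset\R^{n+2}$ and a positive Lipschitz function $f$,
\begin{equation}\label{MS}
n\,|B^n|^{\frac1n}\Big(\int_\Sigma f^{\frac n{n-1}}\Big)^{\frac{n-1}n}\leq\int_\Sigma\sqrt{|\nabla^\Sigma f|^2+H^2f^2},
\end{equation}
where $B^n$ is the unit ball of $\R^n$ and the integrals are taken with respect to area. The Michael--Simon inequality was applied to this flow by Huisken and Ilmanen \cite{HI}, in order to bound $H$ from below. The use of a time-dependent exponent follows Davies and Simon \cite{DaviesSimon}.

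\begin{prop}\label{smoothing}
Let $t_2$ be the time at which $R(t_2)=11$, and let $t_3:=t_2+n$. Then
\[\max v(\cdot,t_3)\leq\frac1p\log J(t_2)+400 .\]
\end{prop}

\begin{proof}
The exponential map sends the ball of radius $\pi$ onto $\Sp^n$ without increasing distances, so $|M_t|\leq(\pi R(t))^n|B^n|$. For $t\in[t_2,t_3]$ we have $\pi R(t)\leq11e\pi<100$ and, by \eqref{speed}, $1/n\leq\psi$ and $H\leq n$. Thus \eqref{MS} implies
\[\|f\|_{L^{n/(n-1)}(\mu)}\leq100\int\big(\psi|\nM f|+f\big)\dd\mu .\]
For $t\in[t_2,t_3)$, set $\omega:=(t_3-t)/n\in(0,1]$, $m:=p/\omega$, and
\[N:=\frac1m\log\int e^{mv}\dd\mu,\qquad f:=e^{m(v-N)},\qquad z:=m\Big(\int f\psi^2|\nM v|^2\dd\mu\Big)^{\frac12}.\]
Then $\int f\dd\mu=1$ and $\int\psi|\nM f|\dd\mu\leq z$. By Jensen's inequality,
\[\int f\log f\dd\mu\leq n\log\|f\|_{L^{n/(n-1)}(\mu)}\leq n\log\big(100(1+z)\big).\]
Since $m'/m^2=1/(np)$, taking $\zeta=f$ in \eqref{weak} we obtain, for a.e.\ $t$,
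\[N'=\frac{m'}{m^2}\int f\log f\dd\mu+\int fD_tv\dd\mu\leq\frac{\log100+\log(1+z)-\omega z^2}{p}+\frac2n .\]
Now $\log(1+z)\leq-\frac12\log\omega+\sqrt\omega z$ and $\sqrt\omega z-\omega z^2\leq\frac14$. Moreover, $N(t)\to\max v(\cdot,t_3)$ as $t\to t_3$, because $v$ is continuous and $m\to\infty$. Integrating in time and using $n/p\leq64$,
\[\max v(\cdot,t_3)-N(t_2)\leq64\Big(\log100+\frac34\Big)+2\leq400 .\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $t_1\geq0$ be the first time at which $R\geq1/12$. If $t_1>0$, we cut $[0,t_1]$ at the points $t_1-jn$, $j=0,1,\dots$. On the interval ending at $t_1-jn$, Proposition \ref{thin} applies with $\eta=e^{-j}/2$. Hence, in all cases,
\[\log J(t_1)\leq\log J(0)+4n\sum_{j\geq0}e^{-j}\leq p\log2+7n .\]
Next, \eqref{weak} with $\zeta=e^{pv}$ gives $(\log J)'\leq2p/n$, and $t_2-t_1\leq n\log132\leq5n$. Therefore
\[\frac1p\log J(t_2)\leq\log2+7\cdot64+10\leq500 .\]
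By Proposition \ref{smoothing} and \eqref{speed}, we have $r_{\max}\leq U\leq C:=e^{900}$ on $M_{t_3}$. Theorem \ref{sharp} provides a bi-Lipschitz transport map $\widetilde T:\Sp^n\to M_{t_3}$ with Lipschitz constant at most $C$. By \eqref{backward}, the map $T:=\Phi_{t_3}^{-1}\circ\widetilde T$ has all the required properties.\qed

\subsection{Proof of Theorem \ref{counter}}
As in \cite{Aryan,LWX}, we contradict \eqref{spectral} with $L=1$. To first order our example is a conformal perturbation of the round metric, like that of \cite{LWX} on $\Sp^3$. Write $x=(x_1,x_2,x')\in\R^{n+1}$, and set
\[w(x):=\Big(|x'|^2+\frac{|x|^2}{100}\Big)^{\frac12},\qquad u:=w|_{\Sp^n}-\frac15,\]
\[M^\eps:=\{(1-\eps u(x))\,x:\ x\in\Sp^n\}.\]
The metric of $M^\eps$ is $(1-2\eps u)g_{\Sp^n}+O(\eps^2)$. Its shape operator is $\id+\eps A+O(\eps^2)$, where $A:=\nabla^2u+u\,\id$ is the restriction of $D^2w-\frac15\id$ to $x^\perp$. Hence the eigenvalues of its Ricci tensor are
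\[n-1+\eps\big((n-2)A_i+\tr A\big)+O(\eps^2),\]
where the $A_i$ are the eigenvalues of $A$. The function $w$ is convex. At $x\in\Sp^n$, the vectors $\xi=(0,0,\xi')$ with $\xi'\perp x'$ form a subspace of $x^\perp$ of dimension at least $n-2$, on which $D^2w(\xi,\xi)=\frac{101}{100\,w}|\xi|^2\geq|\xi|^2$. Thus
\[(n-2)A_i+\tr A\geq n-2-\frac{2n-2}5>0\qquad\text{for }n\geq3,\]
and $M^\eps$ is a convex hypersurface satisfying \eqref{ric} for small $\eps>0$.

Let $Y$ be the spherical harmonic $\operatorname{Re}(x_1+ix_2)^l$, normalized in $L^2(\sigma)$, with eigenvalue $\lambda=l(l+n-1)$. Since $|\nabla Y|^2=\lambda Y^2+\frac12\Delta(Y^2)$, its Rayleigh quotient on $M^\eps$ is
\begin{multline*}
\lambda+\eps\int u\big(n\lambda Y^2-(n-2)|\nabla Y|^2\big)\dd\sigma+O(\eps^2)\\
=\lambda+\eps\int Y^2\Big(2\lambda u-\frac{n-2}2\Delta u\Big)\dd\sigma+O(\eps^2).
\end{multline*}
As $l\to\infty$, the measure $Y^2\sigma$ concentrates on the circle $\{x'=0\}$, where $u=-1/10$. We can thus fix $l$ so that the last integral is negative.

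Let $\mathcal H$ be the span of the spherical harmonics of degree less than $l$, and let $k:=\dim\mathcal H$. Then $\lambda_k(\Sp^n)=\lambda$, eigenvalues being indexed from $0$. Consider on $\mathcal H\oplus\R Y$ the quadratic form
\[\mathcal B_\eps(f):=\int_{M^\eps}\big(|\nabla^{M^\eps}f|^2-\lambda f^2\big).\]
For small $\eps$, it is uniformly negative definite on $\mathcal H$, its cross terms between $\mathcal H$ and $Y$ are $O(\eps)$, and $\mathcal B_\eps(Y)\leq-c\eps$ for some $c>0$. So $\mathcal B_\eps$ is negative definite for small $\eps>0$, and the min-max principle gives $\lambda_k(M^\eps)<\lambda_k(\Sp^n)$.\qed

\begin{rem}
The assumption that all sectional curvatures are at least $1$ lies between $\kappa_i\geq1$ and \eqref{ric}. Our arguments do not decide whether it suffices, for hypersurfaces of dimension $n\geq3$, to obtain the constant $1$.
\end{rem}

\begin{thebibliography}{99}

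\bibitem{Andrews} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. 608 (2007), 17--33.

\bibitem{Aryan} S.~Aryan, \emph{Spectral obstructions to contracting transport maps on curved spaces}, arXiv:2605.24705.

\bibitem{AHZ} S.~Aryan, B.-X.~Han and Z.-N.~Zhu, \emph{Contracting transport maps on Riemannian manifolds}, arXiv:2607.27711.

\bibitem{Brendle} S.~Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.

\bibitem{BCD} S.~Brendle, K.~Choi and P.~Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.

\bibitem{Brenier} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{Caffarelli92} L.~A.~Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

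\bibitem{Caffarelli} L.~A.~Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000), 547--563.

\bibitem{CFS} G.~Carlier, A.~Figalli and F.~Santambrogio, \emph{On optimal transport maps between $1/d$-concave densities}, arXiv preprint, 2024.

\bibitem{ChowGulliver} B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial Differential Equations 4 (1996), 249--264.

\bibitem{DaviesSimon} E.~B.~Davies and B.~Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.

\bibitem{DM} W.~Dudarov and D.~Mikulincer, \emph{Geometric obstructions to Lipschitz transport between weighted Hessian $\mathrm{CD}(\kappa,\infty)$ manifolds}, arXiv:2606.11085.

\bibitem{FMP} A.~Figalli, F.~Maggi and A.~Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010), 167--211.

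\bibitem{Gerhardt} C.~Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990), 299--314.

\bibitem{GeSerres} Y.~Ge and J.~Serres, \emph{A generalization of Caffarelli's contraction theorem to nearly spherical manifolds}, arXiv:2512.01496.

\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. 80 (2008), 433--451.

\bibitem{KimMilman} Y.-H.~Kim and E.~Milman, \emph{A generalization of Caffarelli's contraction theorem via (reverse) heat flow}, Math. Ann. 354 (2012), 827--862.

\bibitem{LWX} S.~Lin, H.~Wang and G.~Xu, \emph{Eigenvalues on spheres}, arXiv:2607.11544.

\bibitem{Maehara} H.~Maehara, \emph{Convex bodies forming pairs of constant width}, J. Geom. 22 (1984), 101--107.

\bibitem{Milman} E.~Milman, \emph{Spectral estimates, contractions and hypercontractivity}, J. Spectr. Theory 8 (2018), 669--714.

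\bibitem{Serres} J.~Serres, \emph{Contractive transport maps from $\mathbb S^2$ to nearly spherical surfaces with positive Ricci curvature}, arXiv:2508.13688.

\bibitem{Urbas} J.~I.~E.~Urbas, \emph{An expansion of convex hypersurfaces}, J. Differential Geom. 33 (1991), 91--125.

\end{thebibliography}

\end{document}
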